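\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Thintro}{Theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kol}{d_{\mathrm{Kol}}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\tk}{\widetilde{\kappa}}
\newcommand{\hm}{\widehat{\mu}}
\newcommand{\cL}{\mathcal{L}}
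\newcommand{\cF}{\mathcal{F}}

\title[Stable laws for products of random matrices]{Stable laws for products of random matrices: the converse theorem and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a strongly irreducible product of i.i.d. matrices of determinant one over a local field, whose factors have a log-norm of infinite variance. We prove that, after a translation, the Kolmogorov distance between the log-norm of the product and the sum of the log-norms tends to $0$. Neither proximality nor any regularity of the tail is needed. This extends P\'eneau's Generalized Central Limit Theorem (GCLT) and proves the converse that he left open. We prove that converse in higher rank as well.

In every stable domain of attraction we also find the optimal bound on this distance. For a tail of order $t^{-\alpha}$ it is $1/n$ if $\alpha<1$, $(\log n)^2/n$ if $\alpha=1$, $n^{1-2/\alpha}$ if $1<\alpha<2$ and $1/\log n$ if $\alpha=2$.

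The proofs rest on an exact decomposition of the log-norm into interactions between pairs of factors, which decay exponentially without any moment assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notations and motivation}

Let $\KK$ be a local field and let $E=\KK^d$. We use the Euclidean, Hermitian or maximum norm, according to whether $\KK$ is $\RR$, $\CC$ or ultra-metric. For $g\in\GL(E)$, put $\kappa(g)=\log\|g\|$ and $N(g)=\kappa(g)+\kappa(g^{-1})$. On $\SL(E)$ these satisfy $0\le\kappa\le N\le d\kappa$.

Let $\nu$ be a probability measure on $\GL(E)$ and let $\Gamma_\nu$ be the closed semi-group generated by its support. We call $\nu$ \textbf{strongly irreducible} if $\Gamma_\nu$ preserves no finite union of proper non-zero subspaces, and \textbf{proximal} if some element of $\Gamma_\nu$ has a simple dominant eigenvalue. The sequence $(\gamma_k)_{k\ge0}$ is always i.i.d. of law $\nu$. As in \cite{Pen26}, we write $\gamma_{i,j}=\gamma_i\cdots\gamma_{j-1}$ and $\og_n=\gamma_{0,n}$. We set
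\[
S_n=\sum_{k=0}^{n-1}\kappa(\gamma_k),\qquad \Delta_n=\kappa(\og_n)-S_n,\qquad D_n=\inf_{c\in\RR}\Kol\big(\kappa(\og_n)+c,\,S_n\big),
\]
where $\Kol(X,Y)=\sup_t|\PP(X\le t)-\PP(Y\le t)|$. The quantity $\Delta_n\le0$ is the norm-cancellation. The symbol $\Rightarrow$ denotes convergence in law, and a law is non-degenerate if it is not a Dirac mass.

For a strongly irreducible $\nu$ on $\SL(E)$ with $\EE(\kappa(\gamma_0)^2)<\infty$, the Central Limit Theorem for $\kappa(\og_n)$ is due to Benoist and Quint \cite{BQ}. P\'eneau \cite[Theorem~1]{Pen26} treats infinite variance, for strongly irreducible and proximal measures. He shows that if $(S_n-b_n)/a_n$ has a non-degenerate limit law, then $(\kappa(\og_n)-b_n+nb)/a_n$ has the same limit for some $b\ge0$. He ends his article by pointing out that a complete GCLT requires the converse. Our first result proves the converse and removes proximality. Its first part does not refer to any limit law.

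\begin{Thintro}[The GCLT and its converse]\label{th:gclt}
Let $\nu$ be a strongly irreducible probability measure on $\SL(E)$ such that $\EE(\kappa(\gamma_0)^2)=+\infty$. Then $D_n\to0$. Moreover, there is a constant $b\ge0$ such that, for all sequences $a_n>0$ and $b_n\in\RR$ and every non-degenerate law $\cL$,
\begin{equation}\label{eq:iff}
\frac{S_n-b_n}{a_n}\Rightarrow\cL\qquad\text{if and only if}\qquad\frac{\kappa(\og_n)-b_n+nb}{a_n}\Rightarrow\cL .
\end{equation}
When these convergences hold, $\max_{k\le n}|\Delta_k+kb|/a_n\to0$ in probability.
\end{Thintro}

The Kolmogorov distance is invariant under increasing changes of variable. So the convergence $D_n\to0$ also transfers limits along subsequences, and limits under non-linear normalizations. The last assertion transfers functional limit theorems.

Our second result gives the speed at which $D_n$ tends to $0$. For $p\in\{1,2\}$ and $t>0$, let
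\[
v_p(t)=\EE\big(\min\{1,|\kappa(\gamma_0)|/t\}^p\big).
\]
For $n$ large, define $a_n^*$ by $nv_2(a_n^*)=1$, and put
\[
r_n=n\,v_1(a_n^*)^2=\frac{\big(\EE\min\{\kappa(\gamma_0),a_n^*\}\big)^2}{\EE\big(\min\{\kappa(\gamma_0),a_n^*\}^2\big)}.
\]
We use Feller's condition of stochastic compactness, which holds in every stable domain of attraction:
\begin{equation}\label{eq:feller}
\limsup_{t\to+\infty}\frac{t^2\,\PP(\kappa(\gamma_0)>t)}{\EE\big(\kappa(\gamma_0)^2\one_{\kappa(\gamma_0)\le t}\big)}<+\infty .
\end{equation}

\begin{Thintro}[Rate of convergence]\label{th:rate}
Let $\nu$ be as in Theorem \ref{th:gclt} and assume \eqref{eq:feller}. Then $D_n=O(r_n)$. If $\kappa_*\nu$ is in the domain of attraction of a stable law of index $\alpha\ne1/2$, then the translation of Theorem \ref{th:gclt} achieves this bound:
\[
\Kol\big(\kappa(\og_n)+nb,\,S_n\big)=O(r_n).
\]
\end{Thintro}

When \eqref{eq:iff} holds, $r_n\asymp1/n$ if $\alpha<1$, and $r_n\asymp n/a_n^2$ if $\kappa(\gamma_0)$ is integrable. For $\PP(\kappa(\gamma_0)>t)\sim ct^{-\alpha}$, the orders are as follows.
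\[
\begin{array}{c|c|c|c|c}
&0<\alpha<1&\alpha=1&1<\alpha<2&\alpha=2\\ \hline
r_n&1/n&(\log n)^2/n&n^{1-2/\alpha}&1/\log n
\end{array}
\]
Any bound on the distance from $(S_n-b_n)/a_n$ to $\cL$ therefore holds for the suitably centred log-norm, at the cost of adding $O(r_n)$. This cost cannot be lowered in any domain of attraction, and condition \eqref{eq:feller} cannot be omitted.

\begin{Thintro}[Optimality]\label{th:optimal}
Each of the following holds for some strongly irreducible and proximal probability measure $\nu$ on $\SL_2(\RR)$.
\begin{enumerate}
\item Given a law $\eta$ on $[0,+\infty)$ of infinite variance that lies in a stable domain of attraction, $\kappa_*\nu$ lies in a domain of attraction with the same index and the same sequence $(a_n)$, and $\liminf D_n/r_n>0$.
\item Given a sequence $\eps_n\to0$, we have $\EE(\kappa(\gamma_0))=+\infty$, and infinitely many $n$ satisfy both $r_n\le16/n$ and $D_n\ge\eps_n$.
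\end{enumerate}
\end{Thintro}

Strong irreducibility cannot be weakened to irreducibility, even for proximal measures. Let $\gamma_k$ be $\mathrm{diag}(e^{T_k},e^{-T_k})$, multiplied with probability $1/2$ by the rotation of angle $\pi/2$, where $T_k\ge0$ and $\PP(T_k>t)\sim t^{-3/2}$. Then $\kappa(\og_n)$ has the law of $|\sum_{k<n}\pm T_k|$ with independent fair signs, and its limit law is not stable.

Before \cite{Pen26}, stable limits were obtained for positive matrices by Hennion and Herv\'e \cite{HH}. In that setting, Mei and Liu \cite{ML} prove a local limit theorem. They also find exact rates, assuming bounded ratios between the entries and second order regular variation. For random walks on hyperbolic spaces, Choi \cite{Choi} proves that a limit law at scale $\sqrt n$ forces a finite second moment. We know of no earlier rate of convergence to a stable law for general strongly irreducible products.

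\subsection{Probabilistic estimates for pair interactions}

For $g,u,h\in\GL(E)$ and $0\le i<j$, define
\[
J(g,u,h)=\kappa(guh)-\kappa(gu)-\kappa(uh)+\kappa(u),\qquad J_{i,j}=J(\gamma_i,\gamma_{i+1,j},\gamma_j).
\]
We call $J_{i,j}$ the \textbf{interaction} between $\gamma_i$ and $\gamma_j$.

\begin{Th}[Decay of interactions]\label{th:decay}
For every sequence $(\gamma_k)$ in $\GL(E)$,
\begin{equation}\label{eq:decomp}
\kappa(\og_n)=\sum_{k<n}\kappa(\gamma_k)+\sum_{0\le i<j<n}J_{i,j},\qquad |J_{i,j}|\le\min\{N(\gamma_i),N(\gamma_j)\}.
\end{equation}
If $\nu$ is strongly irreducible and proximal, there are $C,\beta>0$ such that
\begin{equation}\label{eq:decay}
\EE\big(\min\{1,|J_{i,j}|\}\,\big|\,(\gamma_k)_{k\in F}\big)\le Ce^{-\beta(j-i)}
\end{equation}
for all $i<j$ and every set $F\subset\NN$ having at most two elements strictly between $i$ and $j$. The same constants work for all measures close enough to $\nu$ in total variation.
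\end{Th}

So a large cancellation requires two large factors at nearby times. To quantify this at a scale $a\ge1$, set
\begin{equation}\label{eq:Y}
Y_k=\min\Big\{1,\frac{1+N(\gamma_k)}{a}\Big\},\qquad m(a)=\EE(Y_0),\qquad w_p(a)=\EE\big((Y_0\wedge Y_1)^p\big),
\end{equation}
where $\wedge$ between real numbers is the minimum. Note that $1/a\le w_1\le\sqrt{w_2}\le m$.

\begin{Th}[Maximal inequality for the norm-cancellation]\label{th:max}
Let $\nu$ be a strongly irreducible probability measure on $\GL(E)$. There are a constant $C$ and a function $\delta:[1,+\infty)\to\RR$ such that, for all $n\ge1$, $a\ge1$ and $0<\eps\le1$,
\begin{equation}\label{eq:max}
\PP\Big(\max_{k\le n}|\Delta_k-k\delta(a)|>\eps a\Big)\le C\eps^{-2}\,n\,w_2(a).
\end{equation}
\end{Th}

The function $w_2$ involves the square of the tail of $N(\gamma_0)$. This gain of moment is the central idea of \cite[Theorem~1.3]{Pen26}, and it appears for hyperbolic spaces in \cite{MS,Choi}. Our proof of \eqref{eq:decay} is a variant of Gou\"ezel's pivoting technique \cite{Gou}, which P\'eneau adapted to matrices in \cite{Pen24}. We give it in full and use no result from these articles.

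Theorem \ref{th:max} suffices for Theorem \ref{th:gclt}. For Theorem \ref{th:rate} we need more, and we expand the Fourier transform of $\kappa(\og_n)$ in terms of the interactions (Theorem \ref{th:fourier}).

\subsection{The GCLT on the general linear group}

On $\GL(E)$, the tail of $N$ may be much heavier than the tail of $\kappa$. The relevant condition is
\begin{equation}\label{eq:H}
\int_0^a t\,\PP(N(\gamma_0)>t)^2\,dt=o\Big(\int_0^a t\,\PP(|\kappa(\gamma_0)|>t)\,dt\Big)\qquad(a\to+\infty).
\end{equation}

\begin{Th}[Comparison on $\GL(E)$]\label{th:GL}
Let $\nu$ be a strongly irreducible probability measure on $\GL(E)$ that satisfies $\EE(\kappa(\gamma_0)^2)=+\infty$ and \eqref{eq:H}. Then $D_n\to0$. If $(S_n-b_n)/a_n$ or $(\kappa(\og_n)-b_n)/a_n$ is tight along a subsequence, then along that subsequence $a_n\to+\infty$ and $\max_{k\le n}|\Delta_k-k\delta(a_n)|/a_n\to0$ in probability.
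\end{Th}

Under infinite variance, \eqref{eq:H} holds as soon as $\PP(N(\gamma_0)>t)^2=o(\PP(|\kappa(\gamma_0)|>t))$. In a domain of attraction of index $\alpha$, it is weaker than the assumption of \cite[Theorem~1.5]{Pen26}, which is $\EE(N(\gamma_0)^{q/2})<\infty$ for some $q>\alpha$. Proposition \ref{prop:H} shows that \eqref{eq:H} is the weakest possible condition on the two tails.

\subsection{The converse in higher rank}

The Cartan projection $\dot\kappa=(\kappa_1,\dots,\kappa_d)$ is defined by $\kappa_1(g)+\dots+\kappa_j(g)=\log\|\Wedge^jg\|$. A measure is \textbf{totally irreducible} if it acts strongly irreducibly on $\Wedge^jE$ for all $1\le j\le d$. The direct implication below is \cite[Theorem~1.11]{Pen26}, and the converse is the other question left open there.

\begin{Th}[The GCLT and its converse in higher rank]\label{th:higher}
Let $\nu$ be a totally irreducible probability measure on $\GL(E)$ with $\EE\|\dot\kappa(\gamma_0)\|^2=+\infty$. There is $b\in\RR^d$ such that, for all $a_n>0$ and $b_n\in\RR^d$ and every non-degenerate law $\cL$ on $\RR^d$,
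\[
\frac{\sum_{k<n}\dot\kappa(\gamma_k)-b_n}{a_n}\Rightarrow\cL\qquad\text{if and only if}\qquad\frac{\dot\kappa(\og_n)-b_n+nb}{a_n}\Rightarrow\cL .
\]
\end{Th}

In the proofs, $C$ and $c$ are positive constants that may change from line to line. They may depend on $\nu$ unless we say otherwise.

\section{Pivoting technique and decay of interactions}\label{sec:pivot}

In this section we prove Theorem \ref{th:decay}, and then explain how to use it without proximality. When $d=1$ all interactions vanish, so we assume $d\ge2$.

\subsection{Aligned words}

Write $\sigma(g)=\|\Wedge^2g\|/\|g\|^2$. Given $0<\eps<1$, we say that a word $(g_1,\dots,g_l)$ is \emph{aligned} if $\|g_1\cdots g_l\|\ge\eps\|g_1\|\cdots\|g_l\|$, and that $g$ is \emph{contracting} if $\sigma(g)\le\eps^2/48$. These notions and the function $J$ are invariant under scalars, so we may normalize matrices to have norm $1$.

We use the following theorem of Furstenberg and Guivarc'h--Raugi, which needs no moment assumption; see \cite{GR}, and \cite[\S4.2]{BQbook} for local fields. If $\nu$ is strongly irreducible and proximal, there is a random line $\xi$ such that, almost surely, every limit point of the normalized sequence $(\og_n)$ has image $\xi$. Moreover $\PP(\xi\subset V)=0$ for every proper subspace $V$.

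\begin{Lem}\label{lem:blocks}
Let $\nu$ be strongly irreducible and proximal and let $\rho>0$. There are $\eps\in(0,1)$ and $n_0\ge1$ with the following property. For independent $s,s'$ of law $\nu^{*n_0}$ and every $g\in\GL(E)$, each of these four events has probability at least $1-\rho$: $s$ is contracting, $(g,s)$ is aligned, $(s,g)$ is aligned, $(s,g,s')$ is aligned.
\end{Lem}

\begin{proof}
We claim that for some $\eps_0\in(0,1)$, all large $n$ and all $g$,
\[
\PP\big(\|g\og_n\|<\eps_0\|g\|\|\og_n\|\big)\le\rho/2 .
\]
Otherwise there are $n_k\to\infty$ and matrices $g_k$ of norm $1$, converging to some $g\neq0$, such that $\PP(\|g_k\og_{n_k}\|<\|\og_{n_k}\|/k)>\rho/2$. But almost surely $\xi\not\subset\ker g$, and then $\liminf_k\|g_k\og_{n_k}\|/\|\og_{n_k}\|>0$ by compactness. This is a contradiction.

The transposed measure is also strongly irreducible and proximal, so we may assume that the same bound holds for $\og_ng$. Put $\eps=\eps_0^2$. The three assertions on alignment follow, the last one by applying the bounds to $(s,g)$ and then to $(sg,s')$. Finally, $\sigma(\og_n)\to0$ almost surely, so any large $n_0$ works.
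\end{proof}

\begin{Lem}\label{lem:chain}
Let $r\ge1$ and let $W=s_1u_1s_2\cdots u_{r-1}s_r$ be a product in $\GL(E)$. Assume that every $s_k$ is contracting and that the words $(g,s_1)$, $(s_r,h)$ and $(s_k,u_k,s_{k+1})$, for $k<r$, are aligned. Then $|J(g,W,h)|\le6\cdot12^{-r}$.
\end{Lem}

\begin{proof}
For all $A,s,B\in\GL(E)$ we have
\begin{equation}\label{eq:rankone}
\big|\,\|AsB\|\,\|s\|-\|As\|\,\|sB\|\,\big|\le3\|A\|\,\|B\|\,\|\Wedge^2s\| .
\end{equation}
Indeed, normalize the three matrices. The Cartan decomposition gives a matrix $\pi$ of rank $1$ and norm $1$ with $\|s-\pi\|=\sigma(s)$. Since $\|A\pi B\|=\|A\pi\|\|\pi B\|$, inequality \eqref{eq:rankone} follows.

Now normalize $g$, $h$ and all the $s_k$ and $u_k$. If $\|As_k\|\ge\frac\eps2\|A\|$, then \eqref{eq:rankone} with $B=u_ks_{k+1}$ gives
\[
\|As_ku_ks_{k+1}\|\ge\eps\|As_k\|-\frac{\eps^2}{16}\|A\|\ge\frac\eps2\|As_k\|\ge\frac\eps2\|As_ku_k\| .
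\]
By induction, starting from $A=g$, we get $\|gW\|\ge(\eps/2)^r$. Symmetrically, $\|Wh\|\ge(\eps/2)^r$. Also $\|\Wedge^2W\|\le(\eps^2/48)^r$. Applying \eqref{eq:rankone} to $(g,W,h)$ and dividing by $\|gW\|\|Wh\|$ yields $|e^{J(g,W,h)}-1|\le3\cdot12^{-r}\le1/4$, which implies the claim.
\end{proof}

\subsection{Deletion of blocks}

\begin{Lem}\label{lem:delete}
Assume that the conclusion of Lemma \ref{lem:blocks} holds with $2\rho\le12^{-4}$. Let $k\ge1$, let $g,h,u_0,\dots,u_k\in\GL(E)$ be non-random, and let $s_1,\dots,s_k$ be i.i.d. of law $\nu^{*n_0}$. Then $U=u_0s_1u_1\cdots s_ku_k$ satisfies
\[
\EE\min\{1,|J(g,U,h)|\}\le25\cdot2^{-k}.
\]
\end{Lem}

\begin{proof}
Let $A_i$ be the part of the product $U$ strictly before $s_i$, let $B_i$ be the part strictly after $s_i$, and let $U_{i,j}$ be the part strictly between $s_i$ and $s_j$. Start with $P=\{1,\dots,k\}$. Apply the following moves, in some fixed order of priority, until none is possible.
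\begin{itemize}
\item[(a)] Delete $i\in P$ if $s_i$ is not contracting.
\item[(b)] Delete two consecutive elements $i<j$ of $P$ if $(s_i,U_{i,j},s_j)$ is not aligned.
\item[(c)] Delete $i=\min P$ if $(A_i,s_i)$ or $(gA_i,s_i)$ is not aligned.
\item[(d)] Delete $i=\max P$ if $(s_i,B_i)$ or $(s_i,B_ih)$ is not aligned.
\end{itemize}
The moves change only the set $P$, and no factor is removed from the product. Give each index one of six labels: surviving, deleted by (a), by (c) or by (d), left member of a pair, or right member of a pair. Two deleted pairs are nested or lie side by side, so the labels determine the pairs, as for parentheses.

Fix a labelling that occurs for some outcome, and list its moves in the order in which that outcome performs them. Any outcome with this labelling satisfies the conditions that trigger all these moves. The condition of a move involves only the $s_i$ that it deletes and those deleted earlier in the list. Given the latter, it has probability at most $12^{-4}$ by Lemma \ref{lem:blocks}. So a labelling with $t$ moves has probability at most $12^{-4t}$. If fewer than $k/2$ indices survive, then $t\ge k/4$. This event therefore has probability at most $6^k12^{-k}=2^{-k}$.

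Otherwise write $U=AWB$, where $W$ runs from the first surviving $s_i$ to the last one. No move is possible, so Lemma \ref{lem:chain} applies, with $r\ge k/2$, to each term on the right of the identity
\[
J(g,U,h)=J(gA,W,Bh)-J(gA,W,B)-J(A,W,Bh)+J(A,W,B).
\]
Hence $|J(g,U,h)|\le24\cdot12^{-k/2}\le24\cdot2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decay}]
Telescoping in $i$ gives $\sum_{i<j}J_{i,j}=\kappa(\og_{j+1})-\kappa(\og_j)-\kappa(\gamma_j)$. Summing over $j$ gives the identity in \eqref{eq:decomp}. The numbers $\kappa(guh)-\kappa(uh)$ and $\kappa(gu)-\kappa(u)$ both lie in $[-\kappa(g^{-1}),\kappa(g)]$, so $|J(g,u,h)|\le N(g)$. In the same way $|J(g,u,h)|\le N(h)$.

Apply Lemma \ref{lem:blocks} with $\rho=12^{-4}/4$. Its conclusion involves only $2n_0$ factors, so it holds with $\rho=12^{-4}/2$ for all measures close enough to $\nu$ in total variation. Among the indices strictly between $i$ and $j$, there are at least $\lfloor(j-i-1)/n_0\rfloor-2$ disjoint blocks of $n_0$ consecutive indices that avoid $F$. Condition on all factors outside these blocks and apply Lemma \ref{lem:delete}. This proves \eqref{eq:decay} with $\beta=(\log2)/n_0$.
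\end{proof}

\subsection{Removing proximality}

Let $\nu$ be strongly irreducible. By \cite[Lemma~4.13]{BQ}, there are an integer $r\ge1$ and a sub-quotient $\varrho$ of the representation of $\Gamma_\nu$ on $\Wedge^rE$ that is strongly irreducible and proximal, and such that $\|\varrho(g)\|/\|g\|^r$ is bounded away from $0$ and $+\infty$ on $\Gamma_\nu$. We give this sub-quotient the induced norm. In a suitable basis, it is again a Euclidean, Hermitian or maximum norm, and it satisfies $N(\varrho(g))\le rN(g)$. If $\nu$ is proximal, we take $r=1$ and $\varrho(g)=g$. Put
\[
\tk(g)=\tfrac1r\log\|\varrho(g)\|,\qquad C_0=\sup_{\Gamma_\nu}|\kappa-\tk|<+\infty .
\]

\emph{From now on, the interactions $J_{i,j}$ are computed with $\tk$ in place of $\kappa$.} By Theorem \ref{th:decay} applied to $\varrho_*\nu$, the identity in \eqref{eq:decomp} holds for $\tk$, while the bound in \eqref{eq:decomp} and the estimate \eqref{eq:decay} hold as written.

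Set $R_{i,j}=\min\{1,|J_{i,j}|\}$. Treating the cases $|J_{i,j}|\le1$ and $|J_{i,j}|>1$ separately, we obtain for all $a\ge1$, with the notation \eqref{eq:Y},
\begin{equation}\label{eq:basic}
\min\{1,|J_{i,j}|/a\}\le(Y_i\wedge Y_j)\,R_{i,j}.
\end{equation}

\section{Study of the norm-cancellation}

\subsection{The maximal inequality}

Let $\nu$ be strongly irreducible on $\GL(E)$. Write $J^a_{i,j}=\max\{-a,\min\{a,J_{i,j}\}\}$. By \eqref{eq:basic} and \eqref{eq:decay},
\begin{equation}\label{eq:L2}
\EE\big((J^a_{i,i+\ell})^2\big)\le Ce^{-\beta\ell}a^2w_2(a).
\end{equation}
We may therefore define
\[
\delta(a)=\EE\big((\tk-\kappa)(\gamma_0)\big)+\sum_{\ell\ge1}\EE(J^a_{0,\ell}).
\]

\begin{proof}[Proof of Theorem \ref{th:max}]
By \eqref{eq:L2} and a union bound, outside an event of probability at most $Cnw_2(a)$ we have $J_{i,j}=J^a_{i,j}$ for all $i<j<n$. Put $e_i=(\tk-\kappa)(\gamma_i)$. Outside that event, for $k\le n$, the quantity $\Delta_k-k\delta(a)$ equals
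\[
(\kappa-\tk)(\og_k)+\sum_{i<k}(e_i-\EE e_i)+\sum_{\ell\ge1}\sum_{0\le i<k-\ell}\big(J^a_{i,i+\ell}-\EE J^a_{0,\ell}\big)-\sum_{\ell\ge1}\min\{k,\ell\}\,\EE J^a_{0,\ell}.
\]
For fixed $\ell$, split the inner sum of the third term according to the class of $i$ modulo $\ell+1$. Each part is a sum of at most $n$ centred i.i.d. variables. By Doob's inequality and \eqref{eq:L2}, the maximum over $k\le n$ of the modulus of the inner sum has $\mathrm L^2$ norm at most $C(\ell+1)e^{-\beta\ell/2}a\sqrt{nw_2(a)}$. This is summable in $\ell$.

The first two terms contribute $O(\sqrt n)$, and the last one contributes $O(a\sqrt{w_2(a)})$. Since $a^2w_2(a)\ge1$, the maximum of the whole expression has $\mathrm L^2$ norm $O(a\sqrt{nw_2(a)})$. Chebyshev's inequality gives \eqref{eq:max}.
\end{proof}

For $t\ge1$, \eqref{eq:decomp} and \eqref{eq:decay} give $\PP(|J_{0,\ell}|>t)\le Ce^{-\beta\ell}\PP(N(\gamma_0)>t)^2$. Hence
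\begin{equation}\label{eq:delta}
|\delta(a')-\delta(a)|\le C\int_a^{a'}\PP(N(\gamma_0)>t)^2\,dt\qquad(1\le a\le a').
\end{equation}
If this integral converges at infinity, then $\sum_\ell\EE|J_{0,\ell}|<\infty$ and $\delta(a)$ tends to $\lim_n\EE(\Delta_n)/n\le0$. We denote this limit by $-b$. If the integral diverges, we set $b=0$.

\begin{Lem}\label{lem:centre}
Assume that $\PP(N(\gamma_0)>t)=O(v(t))$, where $v$ is non-increasing and regularly varying of index $-\alpha<0$. Then $\delta(a)+b=o(av(a))$ as $a\to+\infty$. If $\alpha\neq1/2$, then $\delta(a)+b=O(av(a)^2)$.
\end{Lem}

\begin{proof}
We use \eqref{eq:delta} and Karamata's theorem. For $\alpha>1/2$, we have $|\delta(a)+b|\le C\int_a^\infty v^2=O(av(a)^2)$. For $\alpha\le1/2$, we have $|\delta(a)+b|\le C+C\int_1^av^2$. This bound is $O(av(a)^2)$ if $\alpha<1/2$, and it is slowly varying if $\alpha=1/2$.
\end{proof}

\subsection{Sums of independent variables}

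For a random vector $X$, let $Q(X,t)=\sup_z\PP(\|X-z\|\le t)$. In this subsection, $(y_k)$ is an i.i.d. sequence in $\RR^q$, $\overline y_n=y_0+\dots+y_{n-1}$, and $v_p(t)=\EE(\min\{1,\|y_0\|/t\}^p)$. We collect the classical facts that we need. Points (1) and (2) are in \cite[Chapters III and V]{Petrov}. For points (3) and (4), see \cite[VIII.9 and XVII.5]{Feller}, and \cite{Rva} when $q\ge2$.

\begin{Lem}[Classical facts]\label{lem:classical}
\leavevmode
\begin{enumerate}
\item If $q=1$, then $Q(\overline y_n,t)\le C\big(n\,\EE(\min\{1,|y_0-y_1|/t\}^2)\big)^{-1/2}$, with $C$ absolute.
\item For real random variables $X,X'$ and $\theta_0>0$, with $C$ absolute,
\begin{align*}
Q(X,1/\theta_0)&\le\frac C{\theta_0}\int_0^{\theta_0}|\EE e^{\ii\theta X}|\,d\theta,\\
\Kol(X',X)&\le C\int_0^{\theta_0}|\EE e^{\ii\theta X'}-\EE e^{\ii\theta X}|\,\frac{d\theta}\theta+CQ(X,1/\theta_0).
\end{align*}
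\item Assume that $\EE\|y_0\|^2=+\infty$ and that $(\overline y_n-b_n)/a_n$ has a non-degenerate limit law. This law is stable of some index $\alpha\in(0,2]$, the function $v_2$ is regularly varying of index $-\alpha$, and $nv_2(a_n)$ has a limit in $(0,+\infty)$.
\item Let $y_0\ge0$ have infinite variance, and let $v_2$ be regularly varying of index $-\alpha\in[-2,0)$. Then $y_0$ is in a domain of attraction of index $\alpha$ and its law satisfies \eqref{eq:feller}. If $\alpha\ge1$, then $v_2=o(v_1)$. If $\alpha<1$, then $v_1(t)$, $v_2(t)$ and $\EE\sin(y_0/t)$ are asymptotic to positive multiples of $\PP(y_0>t)$.
\end{enumerate}
\end{Lem}

Choose $B$ with $\PP(\|y_0\|\le B)\ge1/2$. Restricting to the event $\{\|y_1\|\le B,\ \|y_0\|>2B\}$ gives
\begin{equation}\label{eq:sym}
\EE\big(\min\{1,\|y_0-y_1\|/t\}^2\big)\ge\tfrac18\big(v_2(t)-4B^2/t^2\big).
\end{equation}
If $\EE\|y_0\|^2=+\infty$, then $t^2v_2(t)\to+\infty$, so the right side is at least $v_2(t)/16$ for large $t$.

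\subsection{The GCLT and its converse}

The idea is to find a scale that is large for the cancellation and small for the sum. This requires no knowledge of a limit law, and so it works in both directions.

\begin{Lem}\label{lem:scale}
Assume that $\EE\|y_0\|^2=+\infty$. Let $(\Delta_n)$ be random vectors that satisfy \eqref{eq:max} for some $\RR^q$-valued function $\delta$, and assume that $w_2=o(v_2)$. Then there is $t_n\to+\infty$ such that
\[
nw_2(t_n)\to0\qquad\text{and}\qquad Q(\overline y_n,t_n)\to0 .
\]
If $(\overline y_n-b_n)/a_n$ or $(\overline y_n+\Delta_n-b_n)/a_n$ is tight along a subsequence, then along that subsequence $a_n\ge t_n$ eventually and $\max_{k\le n}\|\Delta_k-k\delta(a_n)\|/a_n\to0$ in probability.
\end{Lem}

\begin{proof}
The functions $v_2$ and $w_2$ are positive, continuous and non-increasing, and they tend to $0$. For large $n$, choose $t_n$ with $n^2v_2(t_n)w_2(t_n)=1$. Then $t_n\to+\infty$. Since $w_2=o(v_2)$, we get $nw_2(t_n)\to0$ and $nv_2(t_n)\to+\infty$. At least one coordinate of $y_0-y_1$ accounts for a fraction $1/q$ of the left side of \eqref{eq:sym}. Applying Lemma \ref{lem:classical}(1) to that coordinate gives $Q(\overline y_n,t_n)\to0$.

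By covering, $Q(\overline y_n,Kt_n)\to0$ for every fixed $K$. By \eqref{eq:max},
\[
Q(\overline y_n+\Delta_n,Kt_n)\le Q(\overline y_n,(K+1)t_n)+Cnw_2(t_n)\to0 .
\]
Tightness provides a $K$ such that $Q(\overline y_n,Ka_n)\ge1/2$ or $Q(\overline y_n+\Delta_n,Ka_n)\ge1/2$ along the subsequence. So $a_n\ge t_n$ eventually. Then $nw_2(a_n)\to0$, and we conclude by \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GL}]
Take $y_k=\kappa(\gamma_k)$. We have $a^2v_2(a)=2\int_0^at\,\PP(|y_0|>t)\,dt\to+\infty$. If $H(a)$ is the left side of \eqref{eq:H}, then $2H(a)\le a^2w_2(a)\le2+4H(a)$. So \eqref{eq:H} is equivalent to $w_2=o(v_2)$, and Lemma \ref{lem:scale} applies. It gives the last assertion, as well as
\[
D_n\le Q(S_n,t_n)+\PP\big(|\Delta_n-n\delta(t_n)|>t_n\big)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:gclt} and \ref{th:higher}]
Take $y_k=\kappa(\gamma_k)$ for the first theorem. For the second, take $y_k=\dot\kappa(\gamma_k)$ and $\Delta_n=\dot\kappa(\og_n)-\overline y_n$. We have $N(\Wedge^jg)\le jN(g)$, and $\dot\kappa$ is a linear function of $(\kappa\circ\Wedge^j)_j$. Applying Theorem \ref{th:max} and Lemma \ref{lem:centre} to each exterior power shows that both remain true in the second case, with $\delta(a)$ and $b$ in $\RR^d$.

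In both cases $N(\gamma_0)\le C\|y_0\|$, because $N\le d\kappa$ on $\SL(E)$ and $N=\kappa_1-\kappa_d$ on $\GL(E)$. Hence
\[
\PP(N(\gamma_0)>t)\le Cv_2(t),\qquad\int_0^at\,\PP(N(\gamma_0)>t)\,dt\le Ca^2v_2(a).
\]
Since $\PP(N(\gamma_0)>t)\to0$ and $a^2v_2(a)\to+\infty$, it follows that $w_2=o(v_2)$. In the first case, Theorem \ref{th:GL} gives $D_n\to0$.

Now assume either of the two convergences to $\cL$. By Lemma \ref{lem:scale}, $\max_{k\le n}\|\Delta_k-k\delta(a_n)\|/a_n\to0$ in probability. So, whichever convergence was assumed, $(\overline y_n-b_n')/a_n\Rightarrow\cL$ for some sequence $(b_n')$. By Lemma \ref{lem:classical}(3), $v_2$ is regularly varying and $nv_2(a_n)$ is bounded. Lemma \ref{lem:centre} then gives $n\|\delta(a_n)+b\|/a_n\to0$. Thus $\max_{k\le n}\|\Delta_k+kb\|/a_n\to0$ in probability, and the other convergence follows.
\end{proof}

\section{Rate of convergence}

In this section, $\nu$ is strongly irreducible on $\SL(E)$. We write
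\[
x_k=\tk(\gamma_k),\qquad\phi_n(\theta)=\EE e^{\ii\theta\tk(\og_n)},\qquad\hm(\theta)=\EE e^{\ii\theta\kappa(\gamma_0)}.
\]

\subsection{An expansion of the Fourier transform}

Formula \eqref{eq:decomp} presents the log-norm as the energy of a one-dimensional lattice system, so we can use a cluster expansion. Such expansions were applied to Lyapunov exponents by Gallavotti \cite{Gal}. The resummation below is in the spirit of Penrose \cite{Penrose}, and the study of successive ratios follows Heinrich's method for $m$-dependent sums \cite{Hei}.

\begin{Th}[Fourier expansion]\label{th:fourier}
Let $z_\ell(\theta)=\EE\big(e^{\ii\theta(x_0+x_\ell)}(e^{\ii\theta J_{0,\ell}}-1)\big)$. There is $m_0>0$ such that, for all $n\ge1$, all $a\ge1$ with $m(a)\le m_0$, and all $|\theta|\le1/a$,
\[
\phi_n(\theta)=\phi_1(\theta)^n\exp\Big(n\sum_{\ell\ge1}z_\ell(\theta)+O\big(w_1(a)+n\,m(a)\,w_1(a)\big)\Big).
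\]
The number $m_0$ and the implied constant depend only on $C_0$ and on the constants in \eqref{eq:decay}.
\end{Th}

\begin{proof}
We omit $a$ and $\theta$ from the notation. By an interval we mean a real interval $I=[i,j]$ with integer endpoints $0\le i<j$. We put $|I|=j-i$, $R_I=R_{i,j}$ and $f_I=e^{\ii\theta J_{i,j}}-1$. By \eqref{eq:basic} and the bound $|x_k|\le C_0+N(\gamma_k)$,
\begin{equation}\label{eq:f}
|1+f_I|=1,\qquad|f_I|\le2(Y_i\wedge Y_j)R_I,\qquad|e^{\ii\theta x_k}-1|\le CY_k .
\end{equation}
In particular $\phi_1=1+O(m)$ and $z_\ell=O(w_1e^{-\beta\ell})$.

\emph{Step 1: a renewal equation.} By \eqref{eq:decomp},
\[
\phi_n=\EE\Big(\prod_{k<n}e^{\ii\theta x_k}\prod_{I\subset[0,n-1]}(1+f_I)\Big).
\]
Expand the second product as a sum over families $\cF$ of intervals. Let $[0,\ell]$ be the connected component of $0$ in $\{0\}\cup\bigcup\cF$. Each member of $\cF$ lies in $[0,\ell]$ or in $[\ell+1,n-1]$. By independence,
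\begin{equation}\label{eq:renewal}
\phi_n=\phi_1\phi_{n-1}+\sum_{\ell=1}^{n-1}c_\ell\,\phi_{n-1-\ell},\qquad
c_\ell=\EE\Big(e^{\ii\theta(x_0+\dots+x_\ell)}\sum_{\cF:\,\bigcup\cF=[0,\ell]}\ \prod_{I\in\cF}f_I\Big),
\end{equation}
where $\phi_0=1$.

\emph{Step 2: resummation.} Order the intervals by their right endpoint, and then by their length. To a family $\cF$ with union $[0,\ell]$ we associate a \emph{chain} $(I_1,\dots,I_p)$ as follows. Put $j_0=0$. As long as $j_{q-1}<\ell$, let $I_q=[i_q,j_q]$ be the greatest member of $\cF$ that contains $[j_{q-1},j_{q-1}+1]$. Then
\begin{equation}\label{eq:chain}
i_q\le j_{q-1}<i_{q+1}\le j_q<j_{q+1}\qquad(1\le q<p).
\end{equation}
The second inequality holds because otherwise $I_{q+1}$ would have been preferred to $I_q$.

Fix a chain that occurs. The families with this chain are exactly those that contain $I_1,\dots,I_p$ and that, for each $q$, have no member greater than $I_q$ containing $[j_{q-1},j_{q-1}+1]$. Every other sub-interval of $[0,\ell]$ may be present or absent; call it free. The sum over these families is thus
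\[
\prod_{q=1}^pf_{I_q}\prod_{I\text{ free}}(1+f_I),
\]
and its modulus is $\prod_q|f_{I_q}|$.

\emph{Step 3: chains with $p\ge2$.} Let $F$ be the set of endpoints of the chain. By \eqref{eq:chain}, each $I_q$ has at most two points of $F$ in its interior, and intervals whose indices have the same parity are disjoint. We separate odd and even $q$ by the Cauchy--Schwarz inequality. Conditional independence and \eqref{eq:decay} then give
\[
\EE\Big(\prod_qR_{I_q}\,\Big|\,(\gamma_k)_{k\in F}\Big)\le\prod_qCe^{-\beta|I_q|/2}\le e^{-\beta\ell/4}\prod_qCe^{-\beta|I_q|/4}.
\]
The indices $0<j_1<\dots<j_p$ are distinct, so
\[
\EE\prod_q(Y_{i_q}\wedge Y_{j_q})\le\EE\big((Y_0\wedge Y_{j_1})Y_{j_2}\cdots Y_{j_p}\big)=w_1m^{p-1}.
\]
Given $j_{q-1}$, there are at most $L$ choices for $I_q$ of length $L$, and $\sum_LLe^{-\beta L/4}<\infty$. If $m_0$ is small, the total contribution of these chains to $c_\ell$ is therefore at most
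\[
e^{-\beta\ell/4}\,w_1\sum_{p\ge2}C^pm^{p-1}=O\big(mw_1e^{-\beta\ell/4}\big).
\]

\emph{Step 4: the chain with $p=1$.} Here $I_1=[0,\ell]$ and all other sub-intervals are free. The contribution to $c_\ell$ is $\EE(e^{\ii\theta(x_0+x_\ell)}f_{[0,\ell]}\,G)$, where $G$ is the product of the $e^{\ii\theta x_k}$ for $0<k<\ell$ and of the $1+f_I$ for $I\subsetneq[0,\ell]$. Each such $I$ has an endpoint strictly between $0$ and $\ell$. All factors have modulus $1$, so \eqref{eq:f} gives $|G-1|\le C\ell\sum_{0<k<\ell}Y_k$. By \eqref{eq:decay} with $F=\{0,k,\ell\}$, replacing $G$ by $1$ costs $O(\ell^2e^{-\beta\ell}mw_1)$. Together with Step 3, this proves
\begin{equation}\label{eq:cl}
c_\ell=z_\ell+O\big(mw_1e^{-\beta\ell/4}\big)=O\big(w_1e^{-\beta\ell/4}\big).
\end{equation}

\emph{Step 5: solving the equation.} We show by induction that $\lambda_n=\phi_n/\phi_{n-1}$ is well defined and that $|\lambda_n|\ge e^{-\beta/8}$. If this holds for the indices below $n$, then \eqref{eq:renewal} reads
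\begin{equation}\label{eq:ratio}
\lambda_n=\phi_1+\sum_{\ell=1}^{n-1}\frac{c_\ell}{\lambda_{n-1}\cdots\lambda_{n-\ell}} .
\end{equation}
By \eqref{eq:cl}, $\lambda_n=1+O(m)$, with a constant independent of $n$. This closes the induction if $m_0$ is small.

It follows that $(\lambda_{n-1}\cdots\lambda_{n-\ell})^{-1}=1+O(\ell me^{\beta\ell/8})$. Inserting this and \eqref{eq:cl} into \eqref{eq:ratio}, we find
\[
\lambda_n=\phi_1+\sum_{\ell<n}z_\ell+O(mw_1)=\phi_1\exp\Big(\sum_{\ell<n}z_\ell+O(mw_1)\Big).
\]
We conclude by writing $\phi_n=\lambda_1\cdots\lambda_n$ and using $\sum_\ell\ell|z_\ell|=O(w_1)$.
\end{proof}

The next statement plays the role that the perturbation of the leading eigenvalue of a transfer operator plays for positive matrices in \cite{HH}.

\begin{Cor}\label{cor:fourier}
For $a$ large, $|\theta|\le1/a$ and $n\ge1$,
\[
\phi_n(\theta)=\hm(\theta)^n\exp\Big(\ii n\theta\,\delta(a)+O\big(m(a)+n\,m(a)^2\big)\Big).
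\]
\end{Cor}

\begin{proof}
By \eqref{eq:f}, $|e^{\ii\theta(x_0+x_\ell)}-1|\,|f_{[0,\ell]}|\le CY_0Y_\ell R_{0,\ell}$. By Taylor's formula and \eqref{eq:basic},
\[
|f_{[0,\ell]}-\ii\theta J^a_{0,\ell}|\le3\min\{1,|J_{0,\ell}|/a\}^2\le3Y_0Y_\ell R_{0,\ell}.
\]
Hence $z_\ell=\ii\theta\,\EE J^a_{0,\ell}+O(m^2e^{-\beta\ell})$. Since $\tk-\kappa$ is bounded, we also have $\phi_1=\hm+\ii\theta\,\EE((\tk-\kappa)(\gamma_0))+O(m/a)$. Now $\hm=1+O(m)$ and $1/a\le w_1\le m$, so the result follows from Theorem \ref{th:fourier}.
\end{proof}

\subsection{From the Fourier transform to the Kolmogorov distance}

Assume now that $\EE(\kappa(\gamma_0)^2)=+\infty$. The function $tv_1(t)$ is non-decreasing, and $v_2\le v_1\le m\le Cv_1$ on $[1,+\infty)$. For every $B$, the Cauchy--Schwarz inequality gives $v_1(t)\le B/t+(\PP(\kappa(\gamma_0)>B)v_2(t))^{1/2}$. As $t^2v_2(t)\to+\infty$, we deduce
\begin{equation}\label{eq:rn}
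v_1^2=o(v_2),\qquad r_n\to0,\qquad r_n\ge v_1(a_n^*)\ge\max\{1/n,\,c/a_n^*\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Write $\kappa_0=\kappa(\gamma_0)$. By \eqref{eq:feller}, there are $\eps\in(0,1/4]$ and $t_0\ge1$ such that
\[
\EE\big((\kappa_0/t)^p\one_{\kappa_0\le t}\big)\ge\eps\,v_p(t)\qquad(t\ge t_0,\ p\in\{1,2\}).
\]
The function $v_p$ is locally Lipschitz, and the left side equals $-tv_p'(t)/p$ almost everywhere. So $t^\eps v_p(t)$ is non-increasing on $[t_0,+\infty)$.

Let $\theta_0\le1/t_0$ be small, let $0<\theta\le\theta_0$ and put $a=1/\theta$. We have $1-|\hm(\theta)|^2=\EE\big(1-\cos\theta(\kappa_0-\kappa(\gamma_1))\big)$. Restrict this expectation to $\{\kappa(\gamma_1)\le B,\ 2B<\kappa_0\le a\}$, with $B$ as in \eqref{eq:sym}. This bounds it below by $c(\eps v_2(a)-4B^2/a^2)$. So for some $c_1>0$,
\begin{equation}\label{eq:muhat}
|\hm(\theta)|\le e^{-2c_1v_2(a)}.
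\end{equation}

Let $n$ be large and put $u=\theta a_n^*=a_n^*/a$. The monotonicity properties above give
\[
v_1(t)\le v_1(a_n^*)\max\{a_n^*/t,\,(a_n^*/t)^\eps\}\quad\text{for }t\ge1,\qquad nv_2(a)\ge u^\eps\quad\text{if }u\ge1 .
\]
Since $\PP(N(\gamma_0)>t)\le Cv_1(t)$, integrating the square of the first bound in \eqref{eq:delta} yields
\[
n\theta\,|\delta(a)-\delta(a_n^*)|\le Cr_n\max\{u^{2\eps},u^2\}.
\]
Corollary \ref{cor:fourier} and \eqref{eq:rn} now show that
\begin{equation}\label{eq:Lambda}
\phi_n(\theta)e^{-\ii n\theta\delta(a_n^*)}=\hm(\theta)^ne^{\Lambda},\qquad|\Lambda|\le Cr_n(u^\eps+u^2).
\end{equation}
Moreover $\operatorname{Re}\Lambda\le C+Cnm(a)^2\le C+c_1nv_2(a)$ if $\theta_0$ is small, because $m^2=o(v_2)$. Using $|e^\Lambda-1|\le|\Lambda|\max\{1,e^{\operatorname{Re}\Lambda}\}$ and \eqref{eq:muhat}, we obtain
\[
\int_0^{\theta_0}\big|\phi_n(\theta)e^{-\ii n\theta\delta(a_n^*)}-\hm(\theta)^n\big|\frac{d\theta}\theta\le Cr_n\int_0^\infty(u^\eps+u^2)e^{-c_1u^\eps}\frac{du}u\le Cr_n .
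\]
By \eqref{eq:muhat} and Lemma \ref{lem:classical}(2), $Q(S_n,1/\theta_0)\le C/a_n^*$, and so $Q(S_n,t)\le C(1+t)/a_n^*$ for all $t\ge0$. We apply the smoothing inequality of Lemma \ref{lem:classical}(2) to $\tk(\og_n)-n\delta(a_n^*)$ and $S_n$. Replacing $\tk$ by $\kappa$ costs at most $Q(S_n,C_0)$. By \eqref{eq:rn},
\begin{equation}\label{eq:rate}
\Kol\big(\kappa(\og_n)-n\delta(a_n^*),\,S_n\big)\le Cr_n+C/a_n^*\le Cr_n .
\end{equation}

Finally, in a domain of attraction of index $\alpha\ne1/2$, Lemma \ref{lem:centre} gives $n|\delta(a_n^*)+b|\le Ca_n^*/n$. So replacing $-n\delta(a_n^*)$ by $nb$ costs $O(1/a_n^*+1/n)=O(r_n)$.
\end{proof}

\section{On the optimality of the results}

\subsection{A family of examples}

Let $\eta$ be a non-degenerate law on $[0,+\infty)$ and let $(T_k)$ be i.i.d. of law $\eta$. Put
\[
P=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad A_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}.
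\]
According to independent fair coins, let $\gamma_k=PA_{T_k}$ (first kind) or $\gamma_k=A_{-T_k}P$ (second kind). We denote the law of $\gamma_0$ by $\nu_\eta$.

These matrices are positive, hence proximal. Take $t\ne t'$ in the support of $\eta$. A line with a finite orbit is an eigenline of both $PA_t$ and $PA_{t'}$, hence of $A_{t-t'}$. It is then a coordinate axis, which no positive matrix preserves. So $\nu_\eta$ is strongly irreducible, and we may take $\tk=\kappa$.

For invertible matrices $g,h$ with non-negative entries, summing the entries shows that $\kappa(gPh)=\kappa(g)+\kappa(h)+O(1)$. Let $G_k$ be the event that $\gamma_k$ is of the first kind and $\gamma_{k+1}$ is of the second kind. On $G_k$ we have $\gamma_k\gamma_{k+1}=PA_{T_k-T_{k+1}}P$. It follows that, with absolute constants,
\begin{equation}\label{eq:example}
\begin{gathered}
T_k\le\kappa(\gamma_k)\le T_k+O(1),\qquad J_{k,k+1}=-2(T_k\wedge T_{k+1})\one_{G_k}+O(1),\\
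J_{i,j}=O(1)\quad\text{for }j\ge i+2 .
\end{gathered}
\end{equation}

\begin{Lem}\label{lem:modulus}
For the measure $\nu_\eta$, for $\theta>0$ small, $a=1/\theta$ and $n\ge1$,
\[
\log\Big|\frac{\phi_n(\theta)}{\hm(\theta)^n}\Big|=\frac n2\big(\EE\sin(\theta T_0)\big)^2+O\big(w_1(a)+n\,m(a)\,w_1(a)\big).
\]
The implied constant is uniform on a neighbourhood of $\eta$ for the total variation distance.
\end{Lem}

\begin{proof}
For $\ell\ge2$, the interaction $J_{0,\ell}$ is bounded. So \eqref{eq:decay} gives $z_\ell=\ii\theta\,\EE J_{0,\ell}+O(\theta me^{-\beta\ell})$, and the main term is imaginary. For $\ell=1$,
\[
\operatorname{Re}z_1=\EE\cos\big(\theta\kappa(\gamma_0\gamma_1)\big)-\EE\cos\big(\theta(x_0+x_1)\big).
\]
Changing $y$ by $O(1)$ changes $\cos(\theta y)$ by $O(\theta\min\{1,\theta(1+|y|)\})$. By \eqref{eq:example},
\[
\operatorname{Re}z_1=\tfrac14\EE\big(\cos\theta(T_0-T_1)-\cos\theta(T_0+T_1)\big)+O(\theta m)=\tfrac12\big(\EE\sin(\theta T_0)\big)^2+O(\theta m).
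\]
Since $\theta\le w_1$, the result follows from Theorem \ref{th:fourier} and from the uniformity in Theorem \ref{th:decay}.
\end{proof}

For an integer $M>2$, let $\eta^{(M)}$ be the law obtained by drawing from $\eta$ with probability $1-2/M$, and taking the value $M^{3/2}$ with probability $2/M$.

\begin{Lem}\label{lem:atom}
Assume that $\eta$ has a finite mean. For every large enough $M$, there are $C,\theta_0>0$ such that the measure $\nu_{\eta^{(M)}}$ satisfies
\[
\log\big|\phi_n(\theta)/\hm(\theta)^n\big|\ge n\theta^2-C\theta\qquad(n\ge1,\ 0<\theta\le\theta_0).
\]
\end{Lem}

\begin{proof}
As $M\to\infty$, the law $\eta^{(M)}$ tends to $\eta$ in total variation. Under this law $\EE T_0\ge2\sqrt M$, while $\EE(T_0\wedge T_1)$ stays bounded. So $m(a)w_1(a)\le C\theta^2\,\EE T_0$, with $C$ independent of $M$. For fixed $M$, we have $\EE\sin(\theta T_0)\sim\theta\,\EE T_0$ as $\theta\to0$. For small $\theta$, Lemma \ref{lem:modulus} thus gives the lower bound
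\[
n\theta^2\big(\tfrac13(\EE T_0)^2-C'\,\EE T_0\big)-C\theta,
\]
with $C'$ independent of $M$. The factor of $n\theta^2$ exceeds $1$ when $M$ is large.
\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem \ref{th:optimal}(1)]
If $\eta$ has infinite mean, take $\nu=\nu_\eta$. Otherwise take $\nu=\nu_{\eta^{(M)}}$ as in Lemma \ref{lem:atom}. By \eqref{eq:example}, the function $v_2$ of $\kappa_*\nu$ is asymptotic to a positive multiple of that of $\eta$. By Lemma \ref{lem:classical}, the two laws have the same index and the same normalizing sequence. Also $(S_n-b_n)/a_n^*$ converges to a stable law for some $(b_n)$.

We claim that for $n$ large and $\theta=u/a_n^*$ with $1\le u\le2$,
\begin{equation}\label{eq:lower}
\log\big|\phi_n(\theta)/\hm(\theta)^n\big|\ge c\,r_n .
\end{equation}
If the mean is finite, then $r_n\asymp n/(a_n^*)^2$ and $a_n^*=o(n)$, so \eqref{eq:lower} follows from Lemma \ref{lem:atom}. If the mean is infinite, then
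\[
w_1(a)=\frac1a\int_0^a\PP(1+N(\gamma_0)>t)^2\,dt=o(m(a)).
\]
By \eqref{eq:rn}, the error term in Lemma \ref{lem:modulus} is then $o(r_n)$. It remains to see that $\EE\sin(\theta T_0)\ge c\,v_1(1/\theta)$. This follows from Lemma \ref{lem:classical}(4), using $|\sin y-\min\{1,y\}|\le2\min\{1,y\}^2$ for $y\ge0$ when $\alpha\ge1$. So \eqref{eq:lower} holds in both cases.

Suppose that $\Kol(\kappa(\og_n)+k_n,S_n)=o(r_n)$ along a subsequence, for some real numbers $k_n$. Put $h_n=k_n+n\delta(a_n^*)$. By \eqref{eq:rate}, $\Kol(S_n+h_n,S_n)=O(r_n)$. So $S_n$ falls in each half-open interval of length $|h_n|$ with probability $O(r_n)$. It falls in some interval of length $O(a_n^*)$ with probability at least $1/2$. Since $r_n\to0$, we get $h_n=O(a_n^*r_n)$.

Let $X_n=(S_n-b_n)/a_n^*$ and $X_n'=(\kappa(\og_n)+k_n-b_n)/a_n^*$. By \eqref{eq:Lambda} and \eqref{eq:lower}, uniformly in $u\in[1,2]$,
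\[
\EE e^{\ii uX_n'}=e^{\Lambda_n(u)}\,\EE e^{\ii uX_n},\qquad\Lambda_n(u)=O(r_n),\qquad\operatorname{Re}\Lambda_n(u)\ge c\,r_n .
\]
On $[1,2]$, the function $\EE e^{\ii uX_n}$ converges uniformly to a smooth function $\psi$ that does not vanish. Let $\chi$ be a smooth probability density supported in $[1,2]$, and let $f(y)=\int\chi(u)\psi(u)^{-1}e^{\ii uy}du$. Then
\[
\EE f(X_n')-\EE f(X_n)=\int\chi(u)\Lambda_n(u)\,du+o(r_n),
\]
whose real part is at least $c\,r_n/2$ for large $n$. But $f$ is a Schwartz function, so the left side is at most $\|f'\|_{\mathrm L^1}\Kol(X_n',X_n)=o(r_n)$ in modulus. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:optimal}(2)]
Let $\eta_0$ be uniform on $\{0,1\}$ and let $\eta_{k+1}=\eta_k^{(n_k)}$. The integers $n_k$ satisfy $n_{k+1}\ge3n_k$, and each $n_k$ is chosen large in terms of $\eta_k$ and of the sequence $(\eps_n)$. In particular we require that Lemma \ref{lem:atom} apply. Let $\eta$ be the limit of the $\eta_k$ and let $\nu=\nu_\eta$. Then $\eta$ has infinite mean, and
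\[
\eta=(1-p_k)\eta_k+p_k\zeta_k,\qquad2/n_k\le p_k\le3/n_k,
\]
where $\zeta_k$ is a law on $[n_k^{3/2},+\infty)$.

Fix $k\ge1$. The measure $\nu_{\eta_k}$ has finite support, on which $\kappa\le K$ for some $K$. For this measure, $\kappa(\og_n)$ satisfies the Central Limit Theorem \cite[Theorem~1.1]{BQ}. By Lemma \ref{lem:atom} with $\theta=1/\sqrt n$, the limit variance is strictly smaller than the variance of $\kappa(\gamma_0)$. Hence there is $d_k>0$ such that, for $\nu_{\eta_k}$, we have $D_n\ge d_k$ for all large $n$.

Now consider $\nu$ at time $n=n_k$. Call $T_i$ large if $T_i\ge n^{3/2}$. The event that none of $T_0,\dots,T_{n-1}$ is large has probability $\pi_k\ge e^{-4}$. Conditionally on it, the factors are i.i.d. of law $\nu_{\eta_k}$, and $\kappa(\og_n)\le S_n\le Kn$. Let $\Phi$ and $\Psi$ be the conditional distribution functions of $\kappa(\og_n)$ and $S_n$.

If some $T_i$ is large, then $S_n>Kn$. The product has the form $\og_n=A_{t_0}PA_{t_1}\cdots PA_{t_n}$, and the entries of $P$ are at least $1$, so $\kappa(\og_n)\ge\sum|t_j|$. Thus a large $T_i$ also forces $\kappa(\og_n)\ge n^{3/2}-K>Kn$, unless two consecutive $T_i$ are large. That exception has probability at most $9/n$. Therefore, for all $y$,
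\[
\min\{\pi_k,\PP(S_n\le y)\}=\pi_k\Psi(y),\qquad\big|\min\{\pi_k,\PP(\kappa(\og_n)\le y)\}-\pi_k\Phi(y)\big|\le9/n .
\]
It follows that $D_n\ge e^{-4}d_k-9/n\ge\eps_n$, provided $n_k$ is large enough.

Finally $v_2(n^{3/2})\ge2/n$, so $a_n^*\ge n^{3/2}$. Hence $v_1(a_n^*)\le Kn^{-3/2}+3/n\le4/n$, and $r_n\le16/n$.
\end{proof}

\subsection{Optimality of the condition on the inverse}

Let $(\gamma_k)$ have law $\nu_\eta$, for any non-degenerate $\eta$. Independently, let $(y_k)$ be a real i.i.d. sequence of infinite variance such that $(\overline y_n-b_n)/a_n$ has a non-degenerate limit law $\cL$. The matrices $\gamma_k'=e^{y_k}\gamma_k/\|\gamma_k\|$ have a strongly irreducible and proximal law on $\GL_2(\RR)$. They satisfy $\kappa(\gamma_k')=y_k$ and $N(\gamma_k')=2T_k+O(1)$, so the two tails in \eqref{eq:H} can be prescribed separately.

\begin{Prop}\label{prop:H}
There is a sequence $(b_n')$ with $(\kappa(\gamma_0'\cdots\gamma_{n-1}')-b_n')/a_n\Rightarrow\cL$ if and only if the law of $\gamma_0'$ satisfies \eqref{eq:H}.
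\end{Prop}

\begin{proof}
Sufficiency follows from Theorem \ref{th:GL}. For necessity, note that $\kappa(\gamma_0'\cdots\gamma_{n-1}')=\overline y_n+\Delta_n$, where $\Delta_n$ is the norm-cancellation of $(\gamma_k)$ and is independent of $\overline y_n$. The Fourier transform of $\cL$ does not vanish, so $|\EE e^{\ii u\Delta_n/a_n}|\to1$ uniformly in $u\in[0,1]$.

Let $\Sigma_n=2\sum_{k<n-1}(T_k\wedge T_{k+1})\one_{G_k}$. By \eqref{eq:example} and the splitting used in the proof of Theorem \ref{th:max}, the variance of $\Delta_n+\Sigma_n$ is $O(n)=o(a_n^2)$. So $|\EE e^{\ii u\Sigma_n/a_n}|\to1$ uniformly as well.

The events $G_k$ and $G_{k+1}$ are disjoint. Given the coins, $\Sigma_n$ is therefore a sum of independent copies of $V=2(T_0\wedge T_1)$, and their number exceeds $n/5$ with probability tending to $1$. Hence $n(1-|\EE e^{\ii uV/a_n}|^2)\to0$ uniformly in $u\in[0,1]$. Integrating in $u$ gives $n\,\EE(\min\{1,|V-V'|/a_n\}^2)\to0$, where $V'$ is an independent copy of $V$. By \eqref{eq:sym} and $n=o(a_n^2)$, we get $nw_2(a_n)\to0$.

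Let $v_2$ be the function associated with $y_0$. Then $nv_2(a_n)$ has a positive limit, and $v_2$ and $w_2$ are monotone. It follows that $w_2=o(v_2)$, which is \eqref{eq:H}.
\end{proof}

\end{document}
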